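# Optimal rates of convergence for multicolor urn models with reducible replacement matrices

Claude

*Autonomous unpublished manuscript*

Consider an urn with finitely many colors and an arbitrary stochastic replacement matrix. For centered linear combinations of the color counts that grow polynomially, we obtain a limit theorem with an explicit error bound in the Kolmogorov distance. The limit laws include variance mixtures of normal distributions. The bound has two terms. One is read off from three cumulants, and the exponent of the other depends on the initial composition. Apart from the usual lattice proviso in Berry–Esseen theorems, the bound has the exact order for almost every initial composition. In particular, we find the rates in the three-color theorem of Bose, Dasgupta and Maulik.

## 1. Introduction

An urn holds balls of $K$ colors, and the row vector $C_n$ records the (possibly fractional) number of balls of each color after $n$ trials. The initial vector $C_0$ is non-random, with total $c\ge1$. At trial $n+1$, color $i$ appears with probability $C_{n,i}/(n+c)$, and the $i$th row of a fixed stochastic matrix $R=((r_{ij}))$ is then added to the urn. Color $i$ *leads to* color $j$ if $(R^k)_{ij}>0$ for some $k\ge0$. We discard the colors to which no initially present color leads.

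Products, powers, exponentials and inequalities of column vectors are taken coordinatewise, $\mathbf 1$ is the vector of ones, and $\|\cdot\|$ is the maximum norm. The constants implied by $O$, $\lesssim$ and $\asymp$ depend only on the urn and the linear combination under study. The letter $\delta$ denotes a positive constant that may change from line to line.

Bose, Dasgupta and Maulik [3] considered $c=1$ and
$$R=\begin{pmatrix}sQ&(1-s)\mathbf 1\\0&1\end{pmatrix},\qquad 0<s<1,\tag{1}$$
where $Q$ is a $2\times2$ irreducible aperiodic stochastic matrix. Let $S_n$ consist of the first two counts, and let $Q\xi=\lambda\xi$ with $0<|\lambda|<1$. Their Theorem 3.1 shows that $S_n\mathbf 1/n^s$ has an almost sure limit $U$, and that $S_n\xi$, suitably scaled, has a limit. The latter is a variance mixture of normals if $\lambda\le1/2$ and an almost sure limit if $\lambda>1/2$. The theorem has no error term, and the authors note that their method needs $Q$ to have constant row sums.

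Strong laws have since been proved for all balanced urns [4] and for unbalanced triangular urns [10]. Fluctuations on the scale of the dominant colors are treated in [8, 12], and a random walk analogue of (1) in [2]. Rates of convergence are known in special cases: the classical Pólya urn [9], some two-color triangular schemes [5, 14], and two-color irreducible urns and the elephant random walk [11, 13]. Janson [10, Section 13] leaves the rates for triangular urns as an open problem. We know of no earlier rate for the mixed normal limits in [3].

We allow any $K$ and any $R$. Fix a real column vector $v$. Let $A$ be the set of colors that lead to some $j$ with $(Rv)_j\neq0$, and let $s$ be the spectral radius of the submatrix $R_{AA}$. We assume:

- **(H1)** $s>0$.
- **(H2)** $\pi v=0$ for every stationary distribution $\pi$ of $R$.

Condition (H1) excludes only combinations that grow at most like a power of $\log n$. Condition (H2) is a centering. It is automatic for combinations of non-dominant colors, that is, colors outside the closed classes of $R$. If $R$ has only one closed class, it is achieved by subtracting a multiple of $\mathbf 1$ from $v$.

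In Section 2, we study a differential equation that governs the urn. In Section 3, we show that $C_nv$, divided by its scale $b_n=n^\beta(\log n)^q$, approaches a limit law at the rate
$$r_n=\varepsilon_n+(b_n^*/b_n)^{a/\beta}.\tag{2}$$
If complex eigenvalues cause oscillation, the limit is replaced by an oscillating family of laws. Here $\varepsilon_n$ measures the mismatch of three cumulants, $a$ is the initial number of balls of the colors that produce the limit, and $b_n^*$ is the scale of the contribution of the other colors. The second term comes from the event that the first group of colors is drawn late. An exponent depending on the initial composition was found earlier for the classical urn in [9].

In Section 4, we prove matching lower bounds. In Section 5, we return to (1). For example, if $0<\lambda<1/2$ and $S_0\xi\ne0$, the distance to the mixed normal limit has exact order $n^{-\min\{a,\,s(1/2-\lambda)\}}$, where $a=S_0\mathbf 1$, provided the two exponents differ.

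The proofs are analytic. The link between balanced urns and differential systems is due to Flajolet, Dumas and Puyhaubert [6]; our system is also the backward equation of the embedding of Athreya and Karlin [1]. Coefficients are extracted by the contour method of Flajolet and Odlyzko [7]. The main new ingredients are a uniform analytic continuation (Proposition 2.2) and a comparison of solutions that needs no spectral decomposition.

## 2. A differential equation for the urn

Condition (H1) is in force throughout this section, and (H2) is used only where stated. For complex $x$, let $y(t,x)$ solve
$$y'=e^{Ry}-\mathbf 1,\qquad y(0,x)=xv.\tag{3}$$
For $i\notin A$ we have $y_i=xv_i$ and $(Ry)_i=0$. Write $y=\sum_{j\ge1}\kappa_j(t)x^j/j!$. Then $\kappa_1(t)=e^{Rt}v$, $\kappa_j(0)=0$ for $j\ge2$, and
$$\kappa_2'=R\kappa_2+(R\kappa_1)^2,\qquad \kappa_3'=R\kappa_3+3(R\kappa_1)(R\kappa_2)+(R\kappa_1)^3.\tag{4}$$

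Each $\kappa_j$ is an exponential polynomial, that is, a finite combination of terms $t^ke^{\nu t}$. We say that $f$ has *order* $t^ke^{\nu t}$, with $k,\nu$ real, if $\limsup_{t\to\infty}\|f(t)\|/(t^ke^{\nu t})$ is positive and finite. Trigonometric polynomials are almost periodic. Hence a positive non-decreasing exponential polynomial is comparable with its order for all large $t$.

Let $b(t)=t^qe^{\beta t}$ be the order of $\|\kappa_1\|+\|\kappa_2\|^{1/2}$, so that $2q$ is a non-negative integer. The vector $\kappa_2$ is non-decreasing, $\kappa_2(1)$ is positive on $A$, and $\kappa_2(t)\ge e^{R(t-1)}\kappa_2(1)$. Therefore $\beta\ge s/2$, and
$$\|e^{Ru}w\|\lesssim e^{5\beta u/2}\|w\|\qquad(u\ge0,\ w\text{ supported in }A).\tag{5}$$
Under (H2), $\kappa_1(t)=O(e^{(1-\delta)t})$, and so $\beta<1$. Put $f(y)=e^{Ry}-\mathbf 1-Ry$.

**Proposition 2.1.**

(i) *There is $\eta_0>0$ such that $y(t,x)$ exists and is $O(|x|b(t+1))$ whenever $t\geq0$ and $|x|b(t+1)\le\eta_0$. In particular, $\kappa_j=O(b^j)$ for every $j$.*

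(ii) *For real $\theta$, $y(t,\mathrm i\theta)$ exists for all $t\ge0$, its real part is non-increasing, and*
$$|y_i(t,\mathrm i\theta)-\mathrm i\theta\kappa_{1,i}(t)|\le\theta^2\kappa_{2,i}(t)/2.\tag{6}$$

**Proof.** For (i), let $w=y-x\kappa_1-x^2\kappa_2/2$. Then $w(0)=0$ and
$$w'=Rw+\{f(y)-x^2(R\kappa_1)^2/2\}.$$
As long as $\|w(u)\|\le|xb(u+1)|^2$, the term in braces is $O(|xb(u+1)|^3)$. It is supported in $A$. By (5) and $b(u+1)\le b(t+1)e^{-\beta(t-u)}$, we get $\|w(t)\|\lesssim|xb(t+1)|^3$. For small $\eta_0$, the assumed bound therefore persists. Cauchy's estimates give the last statement.

For (ii), $p=\max(0,\max_i\Re y_i)$ satisfies $p'\le e^p-1$ and $p(0)=0$. Thus $\Re y\le0$, so $\|e^{Ry}\|\le1$ and $\Re y'\le0$. Now $w=y-\mathrm i\theta\kappa_1$ satisfies
$$w'=e^{\mathrm i\theta R\kappa_1}(e^{Rw}-\mathbf 1)+(e^{\mathrm i\theta R\kappa_1}-\mathbf 1-\mathrm i\theta R\kappa_1).$$
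Since $\Re w\le0$, we have $|w'|\le R|w|+\theta^2(R\kappa_1)^2/2$ coordinatewise. Comparison with (4) gives (6). $\square$

Let $\bar\kappa_j(t)$ be the leading part of $\kappa_j$. It is $e^{j\beta t}$ times a trigonometric polynomial, possibly zero, and
$$\kappa_j(t)=t^{jq}\bar\kappa_j(t)+o(b(t)^j).$$
The $\bar\kappa_j$ satisfy $\bar\kappa_1'=R\bar\kappa_1$ and (4), and $\bar\kappa_2\ge0$. Define
$$D=\{i:\bar\kappa_{2,i}\not\equiv0\}\subseteq A.$$
The identity $\bar\kappa_{2,i}'=(R\bar\kappa_2)_i+(\bar\kappa_{1,i}')^2$ and the monotonicity of $\kappa_2$ give two facts.

- **(D1)** If $i\notin D$, then $\bar\kappa_{1,i}=0$, and $r_{ij}=0$ for all $j\in D$.
- **(D2)** If $i\in D$, then $r_{ij}>0$ for some $j\in D$. Also, $\kappa_{2,i}(t)\gtrsim b(t)^2$ for large $t$, and $\bar\kappa_{2,i}(t)\gtrsim e^{2\beta t}$ for all real $t$.

By (D1), $D$ is non-empty and contains a color that is present initially.

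Returning from (3) to the urn requires complex times with imaginary part beyond $\pi/2$.

**Proposition 2.2.** *Assume (H2). There are $\theta_0>0$ and $\phi\in(\pi/2,\pi)$ such that, for real $|\theta|\le\theta_0$, the function $y(\cdot,\mathrm i\theta)$ is analytic on $\{\Re t\ge-2,\ |\Im t|\le\phi\}$, and $\|e^{Ry}\|\lesssim1$ there.*

**Proof.** The vector $g=e^{Ry}$ solves $g'=g\,(Rg-\mathbf 1)$ and satisfies $\|g\|\le1$ on $[0,\infty)$. So $g$ and $y$ extend to a fixed neighborhood of this half-line, with $g$ bounded.

We first find $\tau_0>0$ such that the stationary distribution $\pi$ of each closed class satisfies
$$\Re\,\pi y(u+\mathrm i\tau)\le0\qquad(u\ge1,\ |\tau|\le\tau_0).\tag{7}$$
The coordinates in the class solve (3) by themselves, and we consider only these. If $Rv$ vanishes on the class, then $\pi y=0$. Otherwise put
$$\sigma(u)^2=\pi\kappa_2(u)=\int_0^ue^{u-u'}\pi(R\kappa_1(u'))^2\,du'.$$
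By the Cauchy–Schwarz inequality, $\|\kappa_1(u)\|\lesssim\sigma(u)$ for $u\ge1$. Hence $\sigma$ is comparable with the function $b$ of the class.

Take $\eta$ small, and $\theta_0\le\eta/\sigma(1)$. If $|\theta|\sigma(u)\le\eta$, then Proposition 2.1(i) and $\pi\kappa_1=0$ give
$$\|y(u)\|\lesssim|\theta|\sigma,\qquad \pi y(u)=-\theta^2\sigma^2/2+O(|\theta\sigma|^3).$$
As $(\pi y)'=\pi y+O(\|y\|^2)$, moving to $u+\mathrm i\tau$ changes $\pi y$ by $O(|\tau|\theta^2\sigma^2)$. If $|\theta|\sigma(u)>\eta$, then $\Re\,\pi y(u)\le-\eta^2/4$ by monotonicity, and the change is $O(|\tau|)$. This proves (7).

Now put $t=-\log(1-z)$ and $h(z)=g(t)/(1-z)$, so that $dh/dz=h\,(Rh)$. Along a ray $z=\rho e^{\mathrm i\alpha}$, the quantity $1/\|h\|$ decreases at rate at most one, and $\|h(0)\|\le1$. Thus $h$ is analytic in the unit disc, and $\ell_i=-\log((1-\rho)|h_i|)$ is non-negative. Moreover,
$$(1-\rho)\frac{d\ell_i}{d\rho}\ge\sum_jr_{ij}(1-e^{-\ell_j})\ge0.\tag{8}$$

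Fix a large $\Lambda$, and let $\alpha\ne0$ be small. At $\rho=1-\Lambda|\alpha|$, we have $\Re t\ge1$, $|\Im t|\le\tau_0$ and $|1-z|\ge(1+\delta)(1-\rho)$. By (7),
$$\pi\ell=\log\frac{|1-z|}{1-\rho}-\Re\,\pi y\ge\delta.$$
So each closed class contains a color with $\ell_i\ge\delta$. Every color leads to one of these in at most $K$ steps. Applying (8) on $K$ successive intervals gives $\min_i\ell_i\ge\delta$ at $\rho_1=1-\Lambda e^{-K}|\alpha|$. Consequently,
$$1/\|h\|\ge 1-\rho+\delta|\alpha|\qquad(\rho\ge\rho_1).$$
Hence $h$ continues along the ray up to $\rho=1+\delta|\alpha|/2$, and $\|h\|\lesssim1/|1-z|$ throughout.

These rays, together with the segment $[0,1)$, cover a sector $\{0<|1-z|\le\delta,\ |\arg(1-z)|\le\phi\}$ with $\phi>\pi/2$. This proves the proposition for $\Re t$ larger than a constant. On the remaining rectangle it holds for small $\theta_0$, because $y=0$ is a solution. $\square$

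**Proposition 2.3.** *There is a unique family $\bar y(t,x)$ of solutions of $y'=e^{Ry}-\mathbf 1$, defined for real $t$ and small $|x|e^{\beta t}$, that is analytic in $x$, supported in $A$, of size $O(|x|e^{\beta t})$, and has first two $x$-derivatives $\bar\kappa_1,\bar\kappa_2$ at $x=0$. Its third derivative is $\bar\kappa_3$.*

*Under (H2), for every real $\theta$, the solution $\bar y(\cdot,\mathrm i\theta)$ extends to the strip $|\Im t|\le\phi$, with $\|e^{R\bar y}\|\lesssim1$. It vanishes outside $D$, and its real part is non-positive and non-increasing on the real axis.*

**Proof.** For $j\ge3$, the $j$th Taylor coefficient solves a linear equation whose forcing is determined by the lower coefficients. It is $O(e^{j\beta t})$ as $t\to-\infty$. By (5), the homogeneous equation has no non-zero solution of this size supported in $A$. This gives uniqueness.

Choose $T_k\to\infty$ such that $e^{\mathrm i\nu T_k}\to1$ for each frequency $\nu$ occurring in $\bar\kappa_1,\bar\kappa_2,\bar\kappa_3$, and put
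$$y_k(t,x)=y(T_k+t,\,x/b(T_k)).\tag{9}$$
The first three $x$-derivatives of $y_k$ at zero tend to $\bar\kappa_1,\bar\kappa_2,\bar\kappa_3$. By Proposition 2.1(i), these functions form a normal family, and every limit has the stated properties. Hence $y_k\to\bar y$. For $x=\mathrm i\theta$, Proposition 2.2 and Vitali's theorem extend the convergence to the strip. The remaining properties follow from Proposition 2.1(ii). $\square$

Let $\mathcal H$ be the contour formed by the arc $|w|=1$, $|\arg w|\le\phi$ and the rays $|w|\ge1$, $\arg w=\pm\phi$, oriented upwards. Write $[z^n]$ for the coefficient of $z^n$, and define
$$L_nG=\binom{n+c-1}{n}^{-1}[z^n]\,\frac{G(-\log(1-z))}{(1-z)^c},\qquad
\bar L_TG=\frac{\Gamma(c)}{2\pi\mathrm i}\int_{\mathcal H}e^ww^{-c}\,G(T-\log w)\,dw.$$
If $G$ is given only for $\Re t\ge-2$, the integral is restricted to $|w|\le3e^T$. Hankel's formula gives
$$\bar L_T[t^ke^{\nu t}]=\partial_\nu^k\,\{e^{\nu T}\Gamma(c)/\Gamma(c+\nu)\}.\tag{10}$$

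**Proposition 2.4.** *Let $c$ be any positive number and let $T=\log n$.*

(i) *$Ee^{xC_nv}=L_nH$, where $H(t)=\exp(C_0y(t,x))$.*

(ii) *Fix $a\ge0$. Suppose that $G$ is analytic for $-2\le\Re t\le T$, $|\Im t|\le\phi$, and that $|G(t)|\le Me^{a(T-\Re t)}$ wherever it enters $L_nG$ or $\bar L_TG$. Then $\bar L_TG=O(M)$ and $L_nG=\bar L_TG+O(M/n)$.*

**Proof.** Let $F_n(y)=Ee^{C_ny}$ and $\mathcal A=\sum_i(e^{(Ry)_i}-1)\partial_i$. Conditioning on the first $n$ trials gives $F_{n+1}=F_n+\mathcal AF_n/(n+c)$. Let $\Psi_t$ be the flow of (3). The function $J=(1-z)^{-c}F_0\circ\Psi_{-\log(1-z)}$ satisfies $(1-z)\partial_zJ=(c+\mathcal A)J$. Comparing coefficients gives $[z^n]J=\binom{n+c-1}{n}F_n$, which is (i).

For (ii), apply Cauchy's formula on the boundary of $\{1/n\le|1-z|\le3,\ |\arg(1-z)|\le\phi\}$. On the outer arc $|z|\ge2$, so its contribution is $M$ times an exponentially small factor. On the rest, put $z=1-w/n$. There
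$$|(1-w/n)^{-n-1}-e^w|\lesssim|w|^2e^{-\delta|w|}/n,\qquad |G(T-\log w)|\le M|w|^a.$$
Finally, $n^{c-1}/\binom{n+c-1}{n}=\Gamma(c)+O(1/n)$, and the part $|w|>3n$ of $\bar L_TG$ is negligible. $\square$

## 3. Arbitrary replacement matrices

We now define the quantities in (2). Let $\varepsilon(t)=t^pe^{-\gamma t}$ be the order of
$$\frac1{b(t)}+\frac qt+\sum_{j=1}^3\frac{\|\kappa_j(t)-t^{jq}\bar\kappa_j(t)\|}{b(t)^j}.\tag{11}$$
If $q=0$, then $0<\gamma\le\beta$ and $p\ge0$. If $q>0$, then $\varepsilon(t)$ is $t^{-1/2}$ or $t^{-1}$.

Let $b^*(t)=t^{q^*}e^{\beta^*t}$ be the order of $1+\sum_{i\notin D}(|\kappa_{1,i}|+\kappa_{2,i}^{1/2})$. Then $b^*=o(b)$, and $b^*=1$ if $D=A$. Put
$$a=\sum_{i\in D}C_{0,i}>0,\qquad b_n=b(\log n),\qquad b_n^*=b^*(\log n),\qquad\varepsilon_n=\varepsilon(\log n).$$
All of these are computed from the linear equations (4), and only $a$ depends on $C_0$.

**Theorem 3.1.** *Consider an urn with any stochastic replacement matrix, and let $v$ satisfy (H1) and (H2). There are continuous probability laws $\mu_\tau$, $\tau\in\mathbb R$, such that the following hold with $r_n$ as in (2) and*
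$$\Delta_n=\sup_z\big|P(C_nv/b_n\le z)-\mu_{\log n}(-\infty,z]\big|.$$

(i) *If $e^{-\beta t}\bar\kappa_1(t)$ and $e^{-2\beta t}\bar\kappa_2(t)$ are constant, then $\mu_\tau$ does not depend on $\tau$. If $\bar\kappa_1=0$, then $\bar\kappa_2(t)=e^{st}\zeta$ with $R\zeta=s\zeta$, and $\mu_\tau$ is the variance mixture $N(0,U_\zeta)$, where $U_\zeta=\lim C_n\zeta/n^s>0$ almost surely.*

(ii) *We have $\Delta_n\lesssim r_n$, except that the bound is $r_n\log(1/r_n)$ when $a=\gamma$, or when $D\ne A$ and $a\in\{\beta,2\beta\}$.*

(iii) *Suppose that the entries of $Rv$ are commensurable, or that deleting $1/b$ from (11) does not change its order. Then, for Lebesgue almost every $C_0$,*
$$0<\limsup_{n\to\infty}\Delta_n/r_n<\infty.$$
*If the eigenvalues of $R$ are real, then $\Delta_n\asymp r_n$ for almost every $C_0$.*

**Remark 3.1.** The first condition in (i) holds whenever the eigenvalues are real. If $C_nv/b_n$ then converges almost surely, $\mu_\tau$ is the law of its limit. The hypothesis of (iii) holds for all rational $R$ and $v$. Some such hypothesis is to be expected, since $1/b_n$ is the classical Berry–Esseen term.

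**Remark 3.2.** The theorem does not treat $s=0$, or the case where $C_nv/n$ has a random limit. Nor does it give the exact order for every $C_0$. Remark 5.1 shows that the logarithm in (ii) cannot always be removed.

Statement (iii) is proved in Section 4.

**Proof of Theorem 3.1(i) and (ii).** *Step 1: the laws.* Define
$$\hat\mu_\tau(\theta)=\bar L_\tau\big[\exp(C_0\bar y(\cdot,\mathrm i\theta e^{-\beta\tau}))\big].$$
In (9), we may change $T_k$ by $o(1)$ so that $T_k+\tau=\log n_k$ with $n_k$ an integer. By Proposition 2.4 and dominated convergence, $\hat\mu_\tau$ is the limit of the characteristic functions of $e^{-\beta\tau}C_{n_k}v/b(T_k)$. It is analytic near zero. Hence it is the characteristic function of a law $\mu_\tau$ that has a moment generating function near zero.

Under the first condition in (i), uniqueness in Proposition 2.3 gives $\bar y(t+\tau,xe^{-\beta\tau})=\bar y(t,x)$. Thus $\mu_\tau=\mu_0$.

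*Step 2: comparison of small solutions.* Fix a large $n$, and put
$$T=\log n,\qquad B(u)=T^qe^{\beta u},\qquad\tilde y(u,x)=\bar y(u,T^qx),\qquad d=y-\tilde y.$$
Let $\psi(u)=\varepsilon(u+1)$ if $q=0$, and $\psi(u)=\varepsilon(T)+(T-u)/T$ if $q>0$. Then $B(T)=b_n$ and $\psi(T)\asymp\varepsilon_n$. For $0\le u\le t\le T$ and $j\le3$,
$$B(0)\lesssim B(u)\psi(u)\lesssim B(t)\psi(t),\qquad\|\kappa_j(u)-T^{jq}\bar\kappa_j(u)\|\lesssim B(u)^j\psi(u).\tag{12}$$
For $q>0$, the second bound is trivial when $u\le T/2$, and otherwise it follows from $1-(u/T)^{jq}\lesssim(T-u)/T$.

Both $y$ and $\tilde y$ are $O(|x|B(u))$ when $|x|B(u)$ is small. Take a small $\eta>0$, and let
$$N(u)=B(u)\sup\{\|d(u,x)\|:|x|B(u)\le\eta\}.$$
Let $\mathcal R$ remove the terms of degree at most three from a power series in $x$. Then
$$\mathcal Rd(t)=e^{Rt}\mathcal Rd(0)+\int_0^te^{R(t-u)}\mathcal R\big(f(y)-f(\tilde y)\big)(u)\,du,$$
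and all terms are supported in $A$.

On the disc $|x|B(u)\le\eta$, we have $\|f(y)-f(\tilde y)\|\lesssim\eta N(u)/B(u)$. By Cauchy's estimates and the Schwarz lemma, applying $\mathcal R$ and passing to the disc $|x|B(t)\le\eta$ multiplies this bound by at most $5e^{-4\beta(t-u)}$. The same applies to $d(0)$. The terms of degree at most three are controlled by (12). Using (5), we get
$$N(t)\lesssim B(t)\psi(t)+N(0)+\eta\int_0^te^{-\beta(t-u)/2}N(u)\,du,$$
with a constant independent of $\eta$. Since $N(0)\lesssim B(0)$, (12) gives $N(t)\lesssim B(t)\psi(t)$ for small $\eta$. One more use of the Schwarz lemma and (12) yields
$$\|d(u,x)\|\lesssim\psi(t)\qquad(0\le u\le t\le T,\ |x|B(t)\le\eta).\tag{13}$$
We fix $\eta$ small enough for this step and the next two.

*Step 3: low frequencies.* Put $H=\exp(C_0y)$ and $\tilde H=\exp(C_0\tilde y)$. Suppose that $e^{Ry}$ and $e^{R\tilde y}$ are bounded on the rectangle of Proposition 2.4. Then $y'$ and $\tilde y'$ are bounded there, and $\|d'\|\lesssim\|d\|$. So for $t$ in the rectangle and $u=\max(\Re t,0)$,
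$$|H(t)|\lesssim|H(u)|,\quad|\tilde H(t)|\lesssim|\tilde H(u)|,\quad|H(t)-\tilde H(t)|\lesssim\|d(u)\|\big(|H(u)|+|\tilde H(u)|\big).\tag{14}$$

For complex $x$ with $|x|b_n\le\eta$, both solutions are small at real times up to $T$, and hence on the whole rectangle. By (13), (14) and Proposition 2.4,
$$|Ee^{xC_nv}-\bar L_T\tilde H|\lesssim\varepsilon_n+1/n\qquad(|x|b_n\le\eta).\tag{15}$$
This estimate does not use (H2). Under (H2), $1/n\lesssim1/b_n\lesssim\varepsilon_n$.

Write $\varphi_n(\theta)=Ee^{\mathrm i\theta C_nv}$ and $\tilde\varphi_n(\theta)=\hat\mu_T(b_n\theta)$. The latter is $\bar L_T\tilde H$ at $x=\mathrm i\theta$. By the Schwarz lemma,
$$|\varphi_n(\theta)-\tilde\varphi_n(\theta)|\lesssim|\theta|b_n\varepsilon_n\qquad(|\theta|b_n\le\eta).\tag{16}$$

*Step 4: high frequencies.* Let $t_0$ be a large constant if $q=0$, and let $t_0=T/2$ if $q>0$. Take $x=\mathrm i\theta$, where $\theta=\eta/B(t)\le\theta_0$ and $t_0\le t\le T$. For $i\in D$, (D2) and Cauchy's estimates give
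$$\Re y_i(t)=-\theta^2\kappa_{2,i}(t)/2+O(\eta^3)\le-\delta.$$
Real parts are non-positive and non-increasing, and row $i$ of $R$ has a positive entry in $D$. Thus $\Re y_i'\le-\delta$ from time $t$ on. Substituting this into (3), we find
$$|e^{(Ry(u))_i}|\le e^{-\delta(u-t)},\qquad\Re y_i(u)=t-u+O(1)\qquad(u\ge t,\ i\in D).\tag{17}$$
The same holds for $\tilde y$, and for $\tilde y$ it holds whatever the real number $t$. Hence, for all $u\ge0$,
$$|H(u)|+|\tilde H(u)|\lesssim e^{-a(u-t)}.$$
The argument for $\tilde y$ also gives $|\hat\mu_\tau(\theta)|\lesssim|\theta|^{-a/\beta}$, so $\mu_\tau$ is continuous.

Let $\omega=\max\{|y_i(u)|:i\notin D,\ 0\le u\le T\}$. Outside $D$ we have $d=y$. Inside $D$, (17) gives
$$|d_i'(u)|\lesssim e^{-\delta(u-t)}\|d(u)\|\qquad(u\ge t).\tag{18}$$
By (13) and Gronwall's inequality, $\|d(u)\|\lesssim\psi(t)+\omega$ on $[0,T]$. Proposition 2.2 allows us to use (14), and Proposition 2.4 then gives
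$$|\varphi_n(\theta)-\tilde\varphi_n(\theta)|\lesssim e^{-a(T-t)}\big(\psi(t)+\min(1,\omega)\big),\qquad|\tilde\varphi_n(\theta)|\lesssim e^{-a(T-t)}.\tag{19}$$

*Step 5: smoothing.* For any two laws with characteristic functions $\varphi,\tilde\varphi$, and any $\Theta>0$, the Kolmogorov distance is at most an absolute constant times
$$\int_0^\Theta\frac{|\varphi(\theta)-\tilde\varphi(\theta)|}{\theta}\,d\theta+\frac1\Theta\int_0^\Theta|\tilde\varphi(\theta)|\,d\theta.$$
This is Esseen's smoothing inequality combined with his concentration inequality [15, Chapter V, Theorem 1, and Chapter III, Lemma 3].

Take $\Theta=\eta/B(t_0)$. By (19), the second term is at most a constant times
$$\frac{B(t_0)}{b_n}+\int_{t_0}^Te^{-a(T-t)}\frac{B(t_0)}{B(t)}\,dt.$$
This is $O(n^{-\delta})$ if $q>0$. If $q=0$, we use $1/B\lesssim\psi$. In both cases, (16) and (19) give
$$\Delta_n\lesssim\varepsilon_n+\int_{t_0}^Te^{-a(T-t)}\big(\psi(t)+\min(1,\omega)\big)\,dt.$$

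The term $\psi$ contributes $O(\varepsilon_n)$ if $q>0$. If $q=0$, it contributes $O(\varepsilon_n+n^{-a})$ when $a\ne\gamma$, and $O(\varepsilon_n\log n)$ when $a=\gamma$. In this case $n^{-a}=b_n^{-a/\beta}$ and $\log n\asymp\log(1/r_n)$.

If $D=A$, then $\omega\le\theta\|v\|\lesssim\psi(t)$, and we are done. In general, (6), (12) and (D1) give
$$\omega\lesssim\omega_1e^{\beta(T-t)}+\omega_2e^{2\beta(T-t)},\qquad\omega_j=\min\{\varepsilon_n,(b_n^*/b_n)^j\}.$$
The integral $\int_0^\infty e^{-au}\min(1,\omega_je^{j\beta u})\,du$ is $O(\omega_j+\omega_j^{a/(j\beta)})$ if $a\ne j\beta$. It is $O(\omega_j\log(1/\omega_j))$ if $a=j\beta$. This proves (ii).

*Step 6: the variance mixture.* If $\bar\kappa_1=0$, then $\bar\kappa_2'=R\bar\kappa_2$. So the exponents in $\bar\kappa_2$ are eigenvalues of $R_{AA}$ with real part $2\beta\ge s$. They must equal $s$, which gives $\bar\kappa_2=e^{st}\zeta$ and $R\zeta=s\zeta$. The sequence $C_n\zeta/\prod_{j<n}(1+s/(c+j))$ is a non-negative martingale, so $U_\zeta$ exists.

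For the vector $\zeta$ in place of $v$, we have $b(t)=e^{st}$. Let $\bar y^\zeta$ be its family from Proposition 2.3. By uniqueness, $\bar y(t,x)=\bar y^\zeta(t,x^2/2)$. Applying (15) to $\zeta$, we get for small real $\theta$
$$\hat\mu_0(\theta)=\lim_nE\exp(-\theta^2C_n\zeta/(2n^s))=Ee^{-\theta^2U_\zeta/2}.$$
Since $\mu_0$ has a moment generating function, this identifies it. Its continuity gives $U_\zeta>0$ almost surely. $\square$

## 4. Lower bounds

**Proposition 4.1.** *Assume (H1) and (H2).*

(i) *Suppose $\varepsilon(t)\ne1/t$, and $C_0(\kappa_j-t^{jq}\bar\kappa_j)$ has order $b^j\varepsilon$ for some $j\le3$. Then $\Delta_n\ne o(\varepsilon_n)$.*

(ii) *If $\varepsilon(t)=1/t$, then $\Delta_n\ne o(\varepsilon_n)$ for almost every $C_0$.*

(iii) *If the entries of $Rv$ are commensurable, then $\Delta_n\gtrsim1/b_n$.*

(iv) *If $D=A$ and $a<c$, then $\Delta_n\gtrsim n^{-a}$.*

(v) *Suppose $D\ne A$, and either $q=0$ or $\beta^*=\beta$. Then $\Delta_n\ne o((b_n^*/b_n)^{a/\beta})$ for almost every $C_0$.*

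*If the eigenvalues of $R$ are real, then (i), (ii) and (v) hold along every subsequence.*

**Proof.** If $\chi$ is smooth with compact support, its Fourier transform has bounded variation. Integration by parts therefore gives, uniformly in $\sigma>0$,
$$\int\chi(\vartheta)\,(\varphi_n-\tilde\varphi_n)(\vartheta/\sigma)\,d\vartheta=O_\chi(\Delta_n).\tag{20}$$

For (i) and (ii), suppose that $\Delta_n=o(\varepsilon_n)$ along a sequence. Take the difference of the moment generating functions of $C_nv/b_n$ and $\mu_T$, and divide it by $\varepsilon_n$. By (15), these functions are bounded on $|x|\le\eta$. By (20), each of their limits vanishes on the imaginary axis, and hence identically. So every difference of moments is $o(\varepsilon_n)$.

Let $m_j(t)$ be the $j$th derivative of $\exp(C_0y(t,x))$ at $x=0$, and define $\bar m_j$ likewise from $\bar y$. Thus $m_j$ is $C_0\kappa_j$ plus a polynomial in the lower $C_0\kappa_l$. By Proposition 2.4,
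$$E(C_nv)^j=\bar L_Tm_j+O(b_n^j/n),\qquad b_n^j\int z^j\,d\mu_T=T^{jq}\bar L_T\bar m_j.\tag{21}$$
By (10), $\bar L_T$ preserves the order of an exponential polynomial whose leading exponents have non-negative real part.

In (i), take the smallest admissible $j$. Then $m_j-t^{jq}\bar m_j$ has order $b^j\varepsilon$. Also, $\bar L_T[t^{jq}\bar m_j]$ differs from $T^{jq}\bar L_T\bar m_j$ by $O(q\,b_n^j/T)$. Hence the $j$th moments differ by a quantity of order $\varepsilon_n$, a contradiction.

In (ii), the coefficient of $T^{2q-1}e^{2\beta T}$ in $\bar L_Tm_2$ is
$$\frac{\Gamma(c)}{\Gamma(c+2\beta)}\Big(p_1(C_0)-2q\,p_0(C_0)\frac{\Gamma'(c+2\beta)}{\Gamma(c+2\beta)}\Big),$$
where $p_0$ and $p_1$ are polynomials and $p_0>0$. Since $\Gamma'/\Gamma$ is not rational, this analytic function of $C_0$ is non-zero almost everywhere. The second moments then differ by a quantity of order $1/T$, again a contradiction.

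For (iii), $C_nv$ lies in a fixed lattice and has second moment $O(b_n^2)$. So it has an atom of mass $\gtrsim1/b_n$, whereas $\mu_T$ is continuous.

For (iv), the probability that no color of $A$ appears in $n$ trials is $\prod_{j<n}(1-a/(c+j))\asymp n^{-a}$. On this event $C_nv=C_0v$, which is again an atom.

For (v), take $C_0$ positive, so that $a<c$. By (D1), the colors outside $D$ form an urn $C_n^*$ of their own, with initial total $c-a$. Let $\varphi_n^*$ be the characteristic function of $C_n^*v$, and let $H^*=\exp(\sum_{i\notin D}C_{0,i}y_i)$.

Some $i\notin D$ has $(Rv)_i\ne0$. If row $i$ has a positive entry in $A$, then $(R\kappa_2)_i\ge\delta$ for $t\geq1$. Otherwise $(R\kappa_1)_i$ is a non-zero constant. In either case $\kappa_{2,i}\to\infty$, so $b_n^*\to\infty$.

Use Step 4 with $\theta=\vartheta/b_n^*$, where $\vartheta$ ranges over a compact subset of $(0,\infty)$. Our hypotheses give $t\ge t_0$ for large $n$, $T-t\to\infty$ and $\psi(t)\to0$. Also, $\omega\lesssim1$ by (6). On $[t,T]$ we therefore have
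$$\|d(u)\|\lesssim\min(1,\psi(t)e^{2(u-t)}),$$
by Step 4 and Gronwall's inequality. By (18), the coordinates of $d$ in $D$ tend to zero uniformly on $[t,T]$. By (17), $y_i'$ and $\tilde y_i'$ are $-1+o(1)$ within any bounded distance of $T$ in the strip, for $i\in D$. Hence, for fixed $w\in\mathcal H$,
$$\frac{H(T-\log w)}{\tilde H(T)}=w^aH^*(T-\log w)+o(1),\qquad\frac{\tilde H(T-\log w)}{\tilde H(T)}=w^a+o(1).$$
Both ratios are $O(|w|^a)$. Proposition 2.4, applied to both urns, gives
$$\varphi_n(\theta)-\tilde\varphi_n(\theta)=\frac{\Gamma(c)}{\Gamma(c-a)}\,\tilde H(T)\,\big(\varphi_n^*(\theta)-1+o(1)\big).\tag{22}$$

By (17), the functions $\vartheta\mapsto(b_n/b_n^*)^{a/\beta}\tilde H(T)$ are bounded away from zero and infinity in modulus. They are also equicontinuous. Indeed, $\tilde y$ at time $t$ is Lipschitz in $\vartheta$ by Cauchy's estimates, and the argument for (18) preserves this afterwards. The functions $\varphi_n^*(\vartheta/b_n^*)$ are equicontinuous too, because $E(C_n^*v)^2\lesssim b_n^{*2}$ as in (21).

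Suppose that $\Delta_n=o((b_n^*/b_n)^{a/\beta})$ along a sequence. Then (20) and (22) force $\varphi_n^*(\vartheta/b_n^*)\to1$ for all $\vartheta>0$. That is, $C_n^*v/b_n^*\to0$ in probability. However, $C_0^*\kappa_2+(C_0^*\kappa_1)^2$ has order $b^{*2}$ for almost every $C_0$, and then so does $E(C_n^*v)^2$. This is a contradiction once we know that $E(C_n^*v)^4\lesssim b_n^{*4}$.

For that, it suffices to show that $\kappa_j=O(b^{*j})$ outside $D$ for $j=3,4$. If $R$ restricted to $A\setminus D$ has positive spectral radius, this is Proposition 2.1(i). Otherwise that restriction is nilpotent. Let $I$ denote integration from zero. Since $IR\kappa_2\le\kappa_2$, we have, outside $D$,
$$\int_0^te^{R(t-u)}\kappa_2'(u)\,du=\sum_{l<K}(IR)^l\kappa_2(t)\le K\kappa_2(t).$$
The forcing term for $\kappa_3$ in (4) is $O(b^*(t+1)\kappa_2')$ coordinatewise, so $|\kappa_3|\lesssim b^*(t+1)\kappa_2$. The forcing term for $\kappa_4$ is
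$$4(R\kappa_1)(R\kappa_3)+3(R\kappa_2)^2+6(R\kappa_1)^2(R\kappa_2)+(R\kappa_1)^4=O(b^*(t+1)^2\kappa_2').$$
Hence $|\kappa_4|\lesssim b^*(t+1)^2\kappa_2$, as required.

Finally, if the eigenvalues are real, none of these exponential polynomials oscillates, and the contradictions arise along every subsequence. $\square$

**Proof of Theorem 3.1(iii).** The exceptional values of $a$ in Theorem 3.1(ii) correspond to a null set of $C_0$, which gives the upper bound. One of the two terms in (2) dominates the other, up to a constant.

If $\varepsilon_n$ dominates, use Proposition 4.1(i)–(iii). When the $j$th cumulant term has the order of (11), the hypothesis of (i) fails only on a proper linear subspace.

Otherwise $D$ is not the set of all colors, since $c\ge1>\beta$. Also, $q=0$ or $\beta^*=\beta$, since $\varepsilon_n\ge1/\log n$ for $q>0$. Now use Proposition 4.1(iv) or (v). $\square$

## 5. One dominant color, $K=3$

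We return to the matrix (1), with $c=1$ and $a=S_0\mathbf 1>0$. Let $\pi$ be the stationary distribution of $Q$. For each statistic below, $\Delta_n$ is its Kolmogorov distance to the limit in Theorem 3.1 of [3].

**Theorem 5.1.** *In the three-color urn model with replacement matrix (1), the following hold.*

(i) *For $S_n\mathbf 1/n^s$, we have $\Delta_n\asymp n^{-\min\{a,\,s\}}$.*

(ii) *If $\lambda<0$, then for $S_n\xi/n^{s/2}$ we have $\Delta_n\asymp n^{-\min\{a,\,s/2\}}$.*

(iii) *If $0<\lambda<1/2$ and $S_0\xi\ne0$, then for $S_n\xi/n^{s/2}$ we have $\Delta_n\asymp n^{-\min\{a,\,s(1/2-\lambda)\}}$.*

(iv) *If $\lambda=1/2$ and $S_0\xi\neq0$, then for $S_n\xi/\sqrt{n^s\log n}$ we have $\Delta_n\asymp(\log n)^{-1/2}$.*

(v) *If $\lambda>1/2$, then for $S_n\xi/n^{s\lambda}$ we have $\Delta_n\asymp n^{-\min\{a,\,s(2\lambda-1)\}}$.*

*When the two exponents in a minimum are equal, the upper bound is to be multiplied by $\log n$. The upper bounds in (iii) and (iv) also hold when $S_0\xi=0$.*

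**Proof.** Take $v=(\xi',0)'$. Statement (i) corresponds to $\xi=\mathbf 1$ and $\lambda=1$. Here $D=A$ consists of the first two colors, so $b^*=1$. Write $\xi^2=\alpha\mathbf 1+\alpha'\xi$, where $\alpha=\pi\xi^2$. If $\lambda\ne1$, then $\alpha'=\pi\xi^3/\alpha$, and in (i) we take $\alpha'=0$. On $A$,
$$\kappa_1=e^{s\lambda t}\xi,\qquad\kappa_2=s\lambda^2\alpha\,\frac{e^{st}-e^{2s\lambda t}}{1-2\lambda}\,\mathbf 1+s\lambda\alpha'\,(e^{2s\lambda t}-e^{s\lambda t})\,\xi.$$
For $\lambda=1/2$, the fraction is read as $ste^{st}$.

If $\lambda<1/2$, then $b=e^{st/2}$, and (4) gives $\kappa_3=O(e^{st}+e^{s(1+\lambda)t})$. So $\varepsilon(t)=e^{-\gamma t}$ with $\gamma=s\min\{1/2,\,1/2-\lambda\}$. If $\lambda=1/2$, then $b=t^{1/2}e^{st/2}$ and $\varepsilon(t)=t^{-1/2}$. If $\lambda>1/2$, then $b=e^{s\lambda t}$, $\kappa_2-\bar\kappa_2$ has order $e^{st}$, and $\kappa_3-\bar\kappa_3=O(e^{s(1+\lambda)t})$. So $\varepsilon(t)=e^{-s(2\lambda-1)t}$. The upper bounds follow from Theorem 3.1(ii).

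If $a<1$, the lower bound $n^{-a}$ is Proposition 4.1(iv). If $a=1$, it is not needed. The lower bound $\varepsilon_n$ follows from Proposition 4.1(i), with $j=1$ in (iii) and (iv), and with $j=2$ in (i) and (v). In (ii), integration of (4) gives
$$e^{-st}\kappa_3(t)\to\frac{s^2\lambda^3(1+\lambda)\,\pi\xi^3}{(1-2\lambda)(1-3\lambda)}\,\mathbf 1.$$
If $\pi\xi^3\ne0$, we use $j=3$. If $\pi\xi^3=0$, then $\pi\xi=0$ forces $\xi_1=-\xi_2$, and Proposition 4.1(iii) applies. $\square$

**Remark 5.1.** The extra logarithm does occur. Take $\lambda<0$, $\xi_1=-\xi_2$ and $a=s/2$. With probability $\asymp k^{-a}$, neither of the first two colors appears in $k$ trials, and the conditional mean of $U$ is then $O(k^{-s})$. Thus $P(U\le u)\gtrsim u^{1/2}$ for small $u$. The reverse inequality follows from $|\hat\mu_0(\theta)|\lesssim|\theta|^{-1}$. So the limit density at a small $z$ is at least a constant times $E[U^{-1/2};\,U\ge z^2]\gtrsim\log(1/|z|)$. Since $S_n\xi$ lies in a lattice, it avoids a fixed interval. Hence $\Delta_n\asymp n^{-s/2}\log n$.

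**Remark 5.2.** The models of [3] with two dominant colors are also covered, and they show the role of $b^*$. In Theorem 4.2 of [3], with $s>1/2$, we have $Rv=sv+(1,0,0)'$. Then $b=te^{st}$, $\varepsilon=1/t$, $D=\{1\}$ and $b^*=e^{st}$. Thus $r_n\asymp(\log n)^{-\min\{1,\,a/s\}}$, where $a$ is the initial count of the first color.

## References

[1] Athreya, K.B. and Karlin, S. (1968). Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. *Ann. Math. Statist.* **39** 1801–1817.

[2] Bercu, B. (2022). On the elephant random walk with stops playing hide and seek with the Mittag-Leffler distribution. *J. Stat. Phys.* **189**, Paper 12.

[3] Bose, A., Dasgupta, A. and Maulik, K. (2009). Multicolor urn models with reducible replacement matrices. *Bernoulli* **15** 279–295.

[4] Dasgupta, A. and Maulik, K. (2011). Strong laws for urn models with balanced replacement matrices. *Electron. J. Probab.* **16** 1723–1749.

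[5] Dolera, E. and Favaro, S. (2020). A Berry–Esseen theorem for Pitman's $\alpha$-diversity. *Ann. Appl. Probab.* **30** 847–869.

[6] Flajolet, P., Dumas, P. and Puyhaubert, V. (2006). Some exactly solvable models of urn process theory. *Discrete Math. Theor. Comput. Sci. Proc.* **AG** 59–118.

[7] Flajolet, P. and Odlyzko, A. (1990). Singularity analysis of generating functions. *SIAM J. Discrete Math.* **3** 216–240.

[8] Janson, S. (2004). Functional limit theorems for multitype branching processes and generalized Pólya urns. *Stochastic Process. Appl.* **110** 177–245.

[9] Janson, S. (2020). Rate of convergence for traditional Pólya urns. *J. Appl. Probab.* **57** 1029–1044.

[10] Janson, S. (2024). Almost sure and moment convergence for triangular Pólya urns. arXiv:2402.01299.

[11] Kuntschik, A. and Neininger, R. (2017). Rates of convergence for balanced irreducible two-color Pólya urns. In *Proceedings of ANALCO 2017*. Philadelphia: SIAM.

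[12] Müller, N. (2016). Central limit theorem analogues for multicolour urn models. arXiv:1604.02964.

[13] Murahara, H. and Tokumitsu, G. (2026). Optimal rates in local and central limit theorems for the elephant random walk. arXiv:2610.35019.

[14] Peköz, E.A., Röllin, A. and Ross, N. (2016). Generalized gamma approximation with rates for urns, walks and trees. *Ann. Probab.* **44** 1776–1816.

[15] Petrov, V.V. (1975). *Sums of Independent Random Variables*. Berlin: Springer.
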